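\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\FN}{\textsf{FN}}
\newcommand{\FP}{\textsf{FP}}
\newcommand{\MEB}{\textsf{MEB}}
\newcommand{\coreset}{\textsf{coreset}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Space Bounds for Streaming Diameter\\ and Farthest Neighbors in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many points a one-pass algorithm must store to reach the approximation guarantee $\sqrt2+\eps$ in high-dimensional Euclidean space. The answer is $\Theta(\eps^{-3/2})$ for Diameter (Farthest Pair), and $\Theta(\eps^{-2})$ for Farthest Neighbor queries and for a Coreset for Minimum Enclosing Ball. The best known upper bound for all three problems was $\cO(\eps^{-2}\log\frac1\eps)$, and the best known lower bound for the first two was $\Omega(\eps^{-1})$ (Halld\'orsson, Matsakis and Vesel\'y, ESA 2025). Our algorithms are deterministic. The lower bounds allow randomization, and they remain tight when the memory is arbitrary and is measured in bits. We also maintain a $(2/\sqrt e+\eps)$-approximate Minimum Enclosing Ball with $\cO(\eps^{-2})$ points, which saves a logarithmic factor.
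\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and remembers only a small part of it. When the input is a set $S$ of points in $\Rd$ with $d$ large, this limits how well the extent of $S$ can be approximated. For Diameter the limit is $\sqrt2$. No smaller constant is attainable in space polynomial in $d$, whereas $\sqrt2+\eps$ is attainable by storing a number of points that depends only on $\eps$~\cite{AS}. We ask what this number is.

The first such algorithms used the Blurred Ball Cover of Agarwal and Sharathkumar~\cite{AS}. Halld\'orsson, Matsakis and Vesel\'y~\cite{HMV} replaced it by the Guarded Ball Cover. That structure stores $\cO(\eps^{-2}\log\frac1\eps)$ points and serves four problems: Farthest Pair, Farthest Neighbor queries, Minimum Enclosing Ball and its Coreset. For the first two, they proved a lower bound of $\Omega(\eps^{-1})$ against algorithms that answer with points they have kept. Recently, Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} found the optimal guarantee for Minimum Enclosing Ball, $2/\sqrt e+\eps$, again storing $\cO(\eps^{-2}\log\frac1\eps)$ vectors.

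We give matching upper and lower bounds for the three problems with guarantee $\sqrt2+\eps$, and a better upper bound for the fourth. The numbers of stored points are as follows.

\begin{center}
\begin{tabular}{lcccc}
\hline
Problem & Guarantee & Previous upper & Previous lower & This paper\\
\hline
Farthest Pair & $\sqrt2+\eps$ & $\cO(\eps^{-2}\log\frac1\eps)$ \cite{HMV} & $\Omega(\eps^{-1})$ \cite{HMV} & $\Theta(\eps^{-3/2})$\\
Farthest Neighbor & $\sqrt2+\eps$ & $\cO(\eps^{-2}\log\frac1\eps)$ \cite{HMV} & $\Omega(\eps^{-1})$ \cite{HMV} & $\Theta(\eps^{-2})$\\
Coreset & $\sqrt2+\eps$ & $\cO(\eps^{-2}\log\frac1\eps)$ \cite{HMV} & -- & $\Theta(\eps^{-2})$\\
Enclosing Ball & $2/\sqrt e+\eps$ & $\cO(\eps^{-2}\log\frac1\eps)$ \cite{GHM} & -- & $\cO(\eps^{-2})$\\
\hline
\end{tabular}
\end{center}

Thus Diameter is polynomially cheaper than Farthest Neighbor queries, to which it is reduced in~\cite{AS,HMV}. The reason is that a ball of the cover matters for Diameter only when its radius is close to half of the final Diameter. Smaller balls tolerate an error that is quadratic in the difference. We run one cover for each guess of the final scale, and show that the sizes of these covers form a convergent series.

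The lower bounds hold in the model of~\cite{HMV}, but they do not depend on it. If coordinates have $w$ bits, then any algorithm needs $\Omega(dw\,\eps^{-3/2})$ bits for Farthest Pair, and $\Omega(dw\,\eps^{-2})$ bits for Farthest Neighbor queries or the Coreset. They require $d\ge\mathrm{poly}(1/\eps)$, and they use the fact that answers to these three problems consist of input points. They therefore do not apply to Minimum Enclosing Ball, or to estimating only the value of the Diameter. The optimal space for those two tasks remains open.

\section{Preliminaries}

The stream consists of insertions only. We write $S$ for the multiset of points seen so far and $p_1$ for the first of them. Throughout, $\eps\in(0,1]$ and $[n]=\{1,\dots,n\}$. Space is the memory kept between arrivals. The closed ball with center $c$ and radius $r$ is $B(c,r)$, and $\MEB(X)$ is the smallest ball containing $X$. For $\alpha\ge1$ we consider four kinds of answers.
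\begin{itemize}
\item An $\alpha$-$\FP(S)$ is a pair $q,q'\in S$ with $\norm{p-p'}\le\alpha\norm{q-q'}$ for all $p,p'\in S$.
\item An $\alpha$-$\FN(x)$, for a query $x\in\Rd$, is a point $q\in S$ with $\norm{x-p}\le\alpha\norm{x-q}$ for all $p\in S$.
\item An $\alpha$-$\coreset(S)$ is a set $S'\subseteq S$ such that $S\subseteq B(c,\alpha r)$, where $B(c,r)=\MEB(S')$.
\item An $\alpha$-$\MEB(S)$ is a ball containing $S$ whose radius is at most $\alpha$ times that of $\MEB(S)$.
\end{itemize}

\subsection{Related Work}

Goel, Indyk and Varadarajan~\cite{GIV} obtained $\sqrt2$-approximate farthest neighbors from the boundary of the Minimum Enclosing Ball. B\u{a}doiu, Har-Peled and Indyk~\cite{BHI} gave $(1+\eps)$-coresets of size independent of $d$, and B\u{a}doiu and Clarkson~\cite{BC} gave the optimal size $\Theta(1/\eps)$. Offline, $\cO(1/\eps)$ points therefore suffice for both the Coreset and $(\sqrt2+\eps)$-approximate Farthest Neighbor queries. Our lower bound shows that a single pass costs quadratically more.

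For streaming Minimum Enclosing Ball, the guarantee went from $3/2$~\cite{ZC} to $\frac{1+\sqrt3}{2}+\eps$~\cite{AS}, then to $1.22+\eps$~\cite{CP}, and finally to $2/\sqrt e+\eps$~\cite{GHM}. The last paper also shows that any constant below $2/\sqrt e$ requires space polynomial in the length of the stream. The lower bounds in~\cite{AS,GHM} concern guarantees below the respective thresholds, while ours concern guarantees above $\sqrt2$. For Diameter in streams with deletions, see~\cite{PSW}.

\section{Guarded Ball Chains}

A \emph{chain} has a \emph{tolerance} $\delta:[0,\infty)\to(0,\infty)$ and a list of input points $q_1,\dots,q_m$, called \emph{guards}. Its balls are $B(c_i,r_i)=\MEB(\{q_1,\dots,q_i\})$ for $i\in[m]$. The \emph{initial} chain has the single guard $q_1=p_1$. When a point $p$ is \emph{offered} to a chain, it is appended as a new guard if
\[
\norm{p-c_m}>r_m+\delta(r_m),
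\]
and otherwise the chain does not change. Keeping one guard per ball, and anchoring everything at $p_1$, are ideas of~\cite{HMV}. The differences are that a chain never loses a ball and that its tolerance is not proportional to the radius.

We keep the value $R=\max_{p\in S}\norm{p-p_1}$ and a point $\hat p$ attaining it. All four problems are trivial while $R=0$, so we assume $R>0$. The analysis rests on the following fact.

\begin{lemma}[Lemma 2.2 in~\cite{BHI}]\label{lm:half}
Let $X$ be finite and $B(c,r)=\MEB(X)$. In every closed half-space that contains $c$ there is a point of $X$ at distance exactly $r$ from $c$.
\end{lemma}

\begin{lemma}\label{lm:basic}
Every chain has the following properties.
\begin{enumerate}
\item[(i)] For all $x\in\Rd$ and $i\in[m]$, some $j\le i$ has $\norm{x-q_j}^2\ge\norm{x-c_i}^2+r_i^2$.
\item[(ii)] $\norm{c_i-c_j}^2\le r_j^2-r_i^2$ whenever $i\le j$.
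\item[(iii)] $r_m\le R$ and $\sqrt2\,r_m\le\max_{i,j}\norm{q_i-q_j}$.
\item[(iv)] Right after $p$ is offered, the last ball satisfies $\norm{p-c_m}\le r_m+\delta(r_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lm:half} gives $j\le i$ with $\norm{q_j-c_i}=r_i$ and $\langle q_j-c_i,x-c_i\rangle\le0$, which implies~(i). Taking $x=c_j$ in~(i) gives~(ii). For~(iii), apply~(i) with $i=m$, first to $x=p_1$ and then to a guard $x$ on the boundary of the last ball. Property~(iv) is immediate whether or not $p$ is appended.
\end{proof}

The next lemma is an additive form of the growth argument of~\cite{BHI}.

\begin{lemma}\label{lm:growth}
For $i<m$ we have $r_{i+1}^2-r_i^2\ge\delta(r_i)^2/4$.
\end{lemma}

\begin{proof}
Let $\Delta=(r_{i+1}^2-r_i^2)^{1/2}$. Then $r_{i+1}\le r_i+\Delta$, and $\norm{c_i-c_{i+1}}\le\Delta$ by Lemma~\ref{lm:basic}(ii). Hence
$r_i+\delta(r_i)<\norm{q_{i+1}-c_i}\le r_{i+1}+\Delta\le r_i+2\Delta$.
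\end{proof}

The right tolerance depends on the final scale of $S$, which is unknown. As is common in streaming clustering (e.g.,~\cite{MK}), we try geometrically spaced guesses $g$ in parallel. A \emph{family} of chains specifies the guesses, a tolerance $\delta_g$ for each guess, and a nondecreasing \emph{floor} $\phi$ below which guesses are abandoned. We use two families.

\begin{itemize}
\item The \emph{uniform family} has guesses $2^{\ell}$ for $\ell\in\mathbb Z$, tolerances $\delta_g(r)=\eps g/4$, and floor $\phi=R$.
\item The \emph{tapered family} has guesses $(1+\eta)^{\ell}$ for $\ell\in\mathbb Z$, where $\eta=\sqrt\eps/2$, and tolerances
\[
\delta_g(r)=\eta^2g+\frac{(g-r)^2}{4g}.
\]
It also keeps the longest pair it has noticed, whose length $D$ is initially $0$. Its floor is $\phi=D/\sqrt2$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Updating a family when a point $p$ arrives after $p_1$}\label{alg}
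\begin{algorithmic}[1]
\State update $R$ and $\hat p$
\If{the family is tapered}
  \For{$q=p_1$ and every guard $q$ of a stored chain}
    \State \textbf{if} $\norm{p-q}>D$ \textbf{then} set $D\gets\norm{p-q}$ and make $(p,q)$ the kept pair \label{ln:pair}
  \EndFor
\EndIf
\State update $\phi$ and delete the stored chains with $g<\phi$
\State store an initial chain for each guess $g\ge\phi$ with $\delta_g(0)<R$ that has no stored chain
\State offer $p$ to every stored chain
\end{algorithmic}
\end{algorithm}

Let $C_g$ be the chain obtained by offering the whole stream so far to an initial chain with tolerance $\delta_g$. Although Algorithm~\ref{alg} starts chains late, it knows $C_g$ for every $g\ge\phi$.

\begin{lemma}\label{lm:late}
Let $g\ge\phi$ be a guess. If $\delta_g(0)\ge R$, then $C_g$ is the initial chain. Otherwise, $C_g$ is the stored chain for $g$, and it has at least two guards.
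\end{lemma}

\begin{proof}
The chain $C_g$ stays initial until the first point with $\norm{p-p_1}>\delta_g(0)$ arrives, and it appends that point. Since $\phi$ never decreases, $g\ge\phi$ has held at all times. So the algorithm starts the chain for $g$ exactly at that arrival, and has not deleted it since.
\end{proof}

We can now bound the total size of each family.

\begin{theorem}\label{th:main}
The following hold at all times. Let $g$ be the smallest guess with $g\ge\phi$.
\begin{enumerate}
\item[(a)] The uniform family stores $\cO(\eps^{-2})$ points and balls. Every $p\in S$ satisfies
\[
\norm{p-c_i}\le r_i+\eps R/2
\]
for some ball $B(c_i,r_i)$ of $C_g$.
\item[(b)] The tapered family stores $\cO(\eps^{-3/2})$ points and balls. Every $p\in S$ satisfies
\[
\norm{p-c_i}\le r_i+\frac{(\phi-r_i)^2}{2\phi}+\frac{\eps\phi}{2}
\]
for some ball $B(c_i,r_i)$ with $r_i\le\phi$ that was already in $C_g$ right after $p$ was processed.
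\end{enumerate}
\end{theorem}

\begin{proof}
A stored chain has $m\ge2$ guards, so it suffices to bound the sum of $m-1$ over the stored chains.

(a) By Lemmas~\ref{lm:growth} and~\ref{lm:basic}(iii), the chain for a guess $g'$ has $m-1\le64R^2/(\eps g')^2$. The sum over the powers of two $g'\ge R$ is at most $\frac43\cdot64\,\eps^{-2}$. The covering claim follows from Lemma~\ref{lm:basic}(iv) and $g<2R$.

(b) Line~\ref{ln:pair} compares each guard with all earlier guards of its chain. By Lemma~\ref{lm:basic}(iii), all radii in stored chains are therefore at most $D/\sqrt2=\phi$. It also compares each point with $p_1$, so $R\le D$.

Consider a stored chain with guess $g'\ge\phi$. Put $y_i=1-(r_i/g')^2\in[0,1]$ and $z_i=\eta+y_i$. Using $1-r_i/g'\ge y_i/2$ and then the Cauchy--Schwarz inequality,
\[
\delta_{g'}(r_i)/g'\ \ge\ \eta^2+y_i^2/16\ \ge\ z_i^2/17 .
\]
Lemma~\ref{lm:growth} now gives $z_i-z_{i+1}\ge z_i^4/1156$. By convexity of $z\mapsto z^{-3}$,
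\[
z_{i+1}^{-3}-z_i^{-3}\ \ge\ 3(z_i-z_{i+1})z_i^{-4}\ \ge\ 3/1156,
\]
and so $m-1\le386\,z_m^{-3}$.

Write $g'=(1+\eta)^jg$ with $j\ge0$, so that $g'-\phi\ge j\eta\phi$. As the chain is stored, $g'/4\le\delta_{g'}(0)<R\le\sqrt2\phi$, whence $g'<6\phi$. Thus $y_m\ge1-\phi/g'\ge j\eta/6$. The sum of $m-1$ over all stored chains is at most
\[
386\,\eta^{-3}\sum_{j\ge0}(1+j/6)^{-3}=\cO(\eps^{-3/2}).
\]

For the covering claim, recall that $\phi\le g<(1+\eta)\phi$ and $\eta\le1/2$. For every $r$,
\[
\delta_g(r)\le\frac32\eta^2\phi+\frac{2(\phi-r)^2+2\eta^2\phi^2}{4\phi}=\frac{(\phi-r)^2}{2\phi}+\frac{\eps\phi}{2}.
\]
Lemma~\ref{lm:basic}(iv) completes the proof. In both parts, $p_1$ is covered by the first ball.
\end{proof}

The slack in~(a) is a fraction of the scale of $S$, whereas in~\cite{HMV} it is a fraction of each ball's own radius. As we show next, the applications need only the former.

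\section{Applications}

\paragraph*{Diameter}
We run the tapered family and report the kept pair, of length $D=\sqrt2\phi$. Let $p,x$ be a farthest pair of $S$, with $p$ arriving first. Let $B(c,r)$ be the ball that Theorem~\ref{th:main}(b) gives for $p$. When $x$ arrived, it was compared with all guards defining this ball, by Lemma~\ref{lm:late}. Hence $\norm{x-c}^2+r^2\le D^2$ by Lemma~\ref{lm:basic}(i), that is, $\norm{x-c}\le a$ for $a=(2\phi^2-r^2)^{1/2}$.

We have $(2\phi-r)^2-a^2=2(\phi-r)^2$ and $0<(2\phi-r)+a\le4\phi$. Dividing gives
\[
a\le2\phi-r-\frac{(\phi-r)^2}{2\phi}.
\]
The last term cancels the quadratic slack in Theorem~\ref{th:main}(b), so
\[
\norm{x-p}\le a+\norm{p-c}\le2\phi+\eps\phi/2\le(\sqrt2+\eps)D .
\]

\begin{corollary}\label{cor:fp}
A deterministic one-pass algorithm maintains a $(\sqrt2+\eps)$-$\FP(S)$ with $\cO(\eps^{-3/2})$ stored points.
\end{corollary}

\paragraph*{Farthest Neighbor Queries and Coreset}
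We run the uniform family. Let $Q$ consist of $\hat p$ and the guards of the chain $C_g$ in Theorem~\ref{th:main}(a). A query $x$ is answered by its farthest point in $Q$, say at distance $F$. Since $p_1,\hat p\in Q$, we have $F\ge R/2$. The rest is the calculation of~\cite{GIV,AS}. For $p\in S$ and its ball $B(c_i,r_i)$, Lemma~\ref{lm:basic}(i) gives
\[
\norm{x-p}\le\norm{x-c_i}+r_i+\eps R/2\le\sqrt2\,\bigl(\norm{x-c_i}^2+r_i^2\bigr)^{1/2}+\eps F\le(\sqrt2+\eps)F .
\]
If $x$ is the center of $\MEB(Q)$, then $F$ is its radius, and the same inequality says that $Q$ is a coreset.

\begin{corollary}\label{cor:fn}
A deterministic one-pass algorithm with $\cO(\eps^{-2})$ stored points returns a $(\sqrt2+\eps)$-$\FN(x)$ for every $x\in\Rd$ and maintains a $(\sqrt2+\eps)$-$\coreset(S)$.
\end{corollary}

\paragraph*{Minimum Enclosing Ball}
The constant here comes from a theorem of Giliberti, Hajiaghayi and Monemizadeh. Our contribution is only the space bound.

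\begin{theorem}[Theorem 2.2 in~\cite{GHM}]\label{th:ghm}
If balls $B(c_1,r_1),\dots,B(c_m,r_m)$ in $\Rd$ satisfy $\norm{c_i-c_j}^2\le|r_i^2-r_j^2|$ for all $i,j$, then they all lie in one ball of radius $(2/\sqrt e)\max_ir_i$.
\end{theorem}

Let $r^*\ge R/2$ be the radius of $\MEB(S)$. The balls of the chain $C_g$ in Theorem~\ref{th:main}(a) have radii at most $r^*$, and they satisfy the hypothesis by Lemma~\ref{lm:basic}(ii). We take the smallest ball containing them and increase its radius by $\eps R/2\le\eps r^*$. The result contains $S$.

\begin{corollary}
A deterministic one-pass algorithm maintains a $(2/\sqrt e+\eps)$-$\MEB(S)$ with $\cO(\eps^{-2})$ stored points.
\end{corollary}

\paragraph*{Bits and Update Time}
The state of a family is determined by its lists of guards, $p_1$, $\hat p$ and the kept pair. If input coordinates have $w$ bits, then a bound of $s$ stored points is a bound of $\cO(sdw)$ bits between arrivals.

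Corollaries~\ref{cor:fp} and~\ref{cor:fn} do not need exact enclosing balls. One may instead let $c_i$ and $r_i^2$ be the mean and variance of a distribution on $q_1,\dots,q_i$, as in~\cite{GHM}, and update it by one Frank--Wolfe step~\cite{Cla}. A new guard at distance $a>r_i$ from $c_i$ receives weight $\lambda=(a^2-r_i^2)/(2a^2)$. Then
\[
r_{i+1}^2=r_i^2+\lambda^2a^2=\norm{q_{i+1}-c_{i+1}}^2\qquad\text{and}\qquad\lambda a\ge(a-r_i)/2,
\]
which give Lemmas~\ref{lm:basic}(iv) and~\ref{lm:growth}. Parts (i) and (iii) of Lemma~\ref{lm:basic} follow from $\mathbb E\norm{x-q}^2=\norm{x-c_i}^2+r_i^2$ and $\mathbb E\norm{q-q'}^2=2r_i^2$, for independent samples $q,q'$. Part~(ii) is then not needed. On a real RAM, an update takes $\cO(d\eps^{-3/2})$ time in Corollary~\ref{cor:fp} and $\cO(d\log\frac2\eps)$ time in Corollary~\ref{cor:fn}.

\section{Lower Bounds for Farthest Pair, Farthest Neighbor Queries and Coresets}

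Following~\cite{HMV}, call an algorithm \emph{coreset-based} if it keeps a set of input points, cannot regain a point it has dropped, and answers with kept points. We charge it only for those points, and allow it unlimited other memory. We also consider arbitrary algorithms, which are charged for every bit of memory and must print the coordinates of the points in their answer. Random bits are free in both models.

\begin{theorem}\label{th:lower}
There is a constant $C$ such that the following holds for $\eps\le1/C$, $d\ge C\eps^{-5}$ and $\alpha=\sqrt2+\eps$. Suppose that a randomized one-pass algorithm, on every fixed input in $\Rd$ and with probability at least $2/3$, ends by returning an $\alpha$-$\FP(S)$. Then:
\begin{enumerate}
\item[(a)] if it is coreset-based, it stores $\Omega(\eps^{-3/2})$ points;
\item[(b)] in any case it uses $\Omega(dw\,\eps^{-3/2})$ bits on inputs with $w$-bit integer coordinates, for every $w\ge6\log_2d$.
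\end{enumerate}
The same holds with $\eps^{-2}$ in place of $\eps^{-3/2}$ for returning an $\alpha$-$\coreset(S)$, and for returning an $\alpha$-$\FN(x)$ for a single query $x$ revealed after the stream.
\end{theorem}

The instance is a sequence of batches. Each batch contains a version of the standard-basis instance of~\cite{HMV}, which forces $\Omega(1/\eps)$ points to be kept. The difficulty is to prevent one batch from answering for another. For this, the centers of the batches move in random orthogonal directions, and each batch hides points that predict the next moves. The algorithm cannot tell which points these are until it has dropped them. Hiding a point among many directions goes back to~\cite{AS}. Orthogonal moves that are revealed in stages also appear in the lower bound of~\cite{GHM}.

\paragraph*{The Instance}
Let $b\ge2$ and $h\ge1$ be integers, and put
\[
T=bh,\qquad K=b^2h,\qquad N=hT^2K,\qquad \rho_u=\sqrt{K+u}\quad(u\in[T]).
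\]
For Farthest Pair we take $h=1$ and $b=\lfloor1/(10\sqrt\eps)\rfloor$, so that $TK=\Theta(\eps^{-3/2})$. For the other two problems we take $b=2$ and $h=\lfloor1/(400\eps)\rfloor$, so that $TK=\Theta(\eps^{-2})$. We assume $\eps\le1/400$. In both cases,
\begin{equation}\label{eq:par}
T\le K/2\qquad\text{and}\qquad4\le K\le1/(100\eps).
\end{equation}

Name $d_0=(T+h)N+TK=\cO(\eps^{-5})$ distinct standard basis vectors $e_{s,j}$, for $s\in[T+h]$ and $j\in[N]$, and $f_{u,i}$, for $u\in[T]$ and $i\in[K]$. We choose $C$ so that $d\ge2d_0$. Draw $J_1,\dots,J_{T+h}\in[N]$ and a \emph{target} $(t,k)\in[T]\times[K]$ uniformly and independently. Write $v_s=e_{s,J_s}$.

The stream begins with batches $u=1,\dots,T$. Batch $u$ lists, in lexicographic order of $(i,\mathbf j)$, the points
\[
p(u,i,\mathbf j)=-\sum_{s\le u}v_s+b\sum_{s=u+1}^{u+h}e_{s,j_s}+\rho_uf_{u,i},
\qquad i\in[K],\quad\mathbf j=(j_{u+1},\dots,j_{u+h})\in[N]^h .
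\]
The first $u$ batches depend only on $J_1,\dots,J_u$. The middle sum, including the factor $b$, is the point's \emph{prediction} and has squared norm $K$. The point is \emph{lucky} if $j_s=J_s$ for some $s$, \emph{targeted} if $(u,i)=(t,k)$, and \emph{plain} if it is neither. Define
\begin{align*}
p^*&=p\bigl(t,k,(J_{t+1},\dots,J_{t+h})\bigr),\\
x&=-\sum_{s<t}v_s-b\sum_{s=t+1}^{t+h}v_s-Lf_{t,k}+\frac1{\rho_t}\sum_{i\ne k}f_{t,i},\\
\Lambda&=\bigl(2K+\rho_t^2+L^2+\theta-1\bigr)^{1/2},\qquad\text{where }\theta=(K-1)/\rho_t^2\in(0,1).
\end{align*}
The number $L>0$ and the end of the input depend on the problem.
\begin{itemize}
\item For Farthest Neighbor, $L=\rho_t$ and the query is $x$.
\item For the Coreset, $L=\rho_t$ and we append the point $z=x+\Lambda(x-p^*)/\norm{x-p^*}$ to the stream.
\item For Farthest Pair, $L^2=\rho_t^2+2(T-t)+1-\theta$ and we append $x$ to the stream.
\end{itemize}
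In the first two cases $\Lambda^2=4K+2t-1+\theta$, and in the third $\Lambda^2=4K+2T$. So always $4K\le\Lambda^2\le5K$.

\begin{lemma}\label{lm:dist}
Every plain point lies in $B(x,\Lambda)$, while $\norm{x-p^*}\ge\alpha\Lambda+20\eps$.
\end{lemma}

\begin{proof}
Let $p=p(u,i,\mathbf j)$ be plain. Since $p$ is not lucky, its prediction is orthogonal to every $v_s$ and contributes $K$ to $\norm{x-p}^2$. Since $p$ is not targeted, the $f$-coordinates contribute $\rho_u^2+L^2+\theta$ if $u\ne t$, and $2$ less if $u=t$. The directions $v_s$ contribute $K+t-1-u$ if $u<t$. If $u=t+m$ with $m\ge0$, they contribute
\[
\Bigl\lVert\sum_{s=t}^{t+m}v_s-b\sum_{s=t+1}^{t+h}v_s\Bigr\rVert^2=K+m+1-2b\min\{m,h\}.
\]
Adding up and using $\rho_u^2=\rho_t^2+u-t$, we get $\norm{x-p}^2=\Lambda^2$ for $u\le t$. For $m\ge1$ we get
\[
\norm{x-p}^2=\Lambda^2+2\bigl(m+1-b\min\{m,h\}\bigr)\le\Lambda^2,
\]
because $bm\ge m+1$ and $bh=T\ge m+1$.

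For $p^*$ we have
\[
\norm{x-p^*}^2=1+4K+(L+\rho_t)^2+\theta=2\Lambda^2+3-\theta-(L-\rho_t)^2 .
\]
For Farthest Pair, $0\le L^2-\rho_t^2\le2T=2\sqrt K\le L+\rho_t$, so $|L-\rho_t|\le1$. For the other problems $L=\rho_t$. Hence $\norm{x-p^*}^2\ge2\Lambda^2+1$. With $16\le\Lambda^2\le5K$ and~\eqref{eq:par}, this gives
\[
\norm{x-p^*}\ge\sqrt2\Lambda+\frac1{3\Lambda}\ge\Bigl(\sqrt2+\frac1{15K}\Bigr)\Lambda\ge(\sqrt2+6\eps)\Lambda\ge\alpha\Lambda+20\eps .\qedhere
\]
\end{proof}

It follows that plain points cannot supply the answer. We allow a small perturbation, which is needed for part~(b).

\begin{lemma}\label{lm:answer}
Suppose that each point of the stream, and the query if there is one, is moved by at most $\eps$. For each of the three problems, every correct answer contains a lucky or targeted point.
\end{lemma}

\begin{proof}
We mark moved points with a tilde. Suppose that an answer contains no lucky or targeted point.

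\emph{Farthest Neighbor.} By Lemma~\ref{lm:dist}, the answer is within $\Lambda+2\eps$ of $\tilde x$. It is incorrect, because
\begin{equation}\label{eq:far}
\norm{\tilde x-\tilde p^*}\ge\alpha\Lambda+18\eps>\alpha(\Lambda+2\eps).
\end{equation}

\emph{Farthest Pair.} Take plain points in batches $u\le u'$. Their predictions are orthogonal to all $v_s$. The two predictions have a nonnegative inner product, as do the two $f$-parts. So the squared distance of the points is at most
\[
(u'-u)+2K+\rho_u^2+\rho_{u'}^2=4K+2u'\le\Lambda^2 .
\]
Together with Lemma~\ref{lm:dist}, this shows that the returned pair has length at most $\Lambda+2\eps$. It is incorrect by~\eqref{eq:far}.

\emph{Coreset.} Let $B(c,r)$ be the Minimum Enclosing Ball of the answer. The plain points and $z$ lie in $B(x,\Lambda)$, so $r\le\Lambda+\eps$. Also, $\norm{z-p^*}=\Lambda+\norm{x-p^*}$, so
\[
\norm{\tilde z-\tilde p^*}\ge(1+\alpha)\Lambda+18\eps .
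\]
If the answer contains $\tilde z$, then $\norm{c-\tilde p^*}\ge\norm{\tilde z-\tilde p^*}-r\ge\alpha\Lambda+17\eps>\alpha r$, so it is incorrect. Otherwise it contains only plain points. Before being moved, these are at distance exactly $\sqrt{2K+T}\le\sqrt{5K/2}$ from $-\sum_{s\le T}v_s$. Hence $r\le1.6\sqrt K$. As $\alpha<1.42$, we obtain $2\alpha r<4.6\sqrt K<(1+\alpha)\Lambda$. So $B(c,\alpha r)$ misses $\tilde z$ or $\tilde p^*$.
\end{proof}

\paragraph*{From Points to Bits}
An arbitrary algorithm could reconstruct $p^*$ from the moves it has seen. To prevent this, we attach a random tag to each point. The following compression argument shows that $M$ bits are then little more useful than $M/\beta$ explicitly stored tags of $\beta$ bits each.

\begin{lemma}\label{lm:tags}
Let $Z=(Z_a)_{a\in P}$ be finitely many independent uniform strings of $\beta\ge2$ bits. Let $W$ be a function of $Z$ with at most $2^M$ values. Let $\omega$ be independent of $Z$ and determine a set $A(\omega)\subseteq P$. Suppose that $\Pr[a\in A(\omega)]\le1/\ell$ for all $a\in P$, where $\ell\le2^{\beta/2}$ is a positive integer. Then any function of $(W,\omega)$ outputs a pair $(a,Z_a)$ with $a\in A(\omega)$ with probability at most $4(M/\beta+1)/\ell$.
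\end{lemma}

\begin{proof}
Call this probability $\pi$. Evaluate the function on the same $W$ and independent copies $\omega_1,\dots,\omega_\ell$ of $\omega$. Let $X$ be the number of distinct $a$ for which $(a,Z_a)$ is among the outputs.

Given $Z$, let $\pi_a\le1/\ell$ be the probability that one evaluation outputs $(a,Z_a)$ and has $a\in A(\omega)$. Then $a$ is counted in $X$ with probability at least $1-(1-\pi_a)^\ell\ge\ell\pi_a/2$. Summing over $a$ and averaging over $Z$ gives $\mathbb EX\ge\ell\pi/2$.

Now fix $\omega_1,\dots,\omega_\ell$. Each possible value of $W$ determines a list of $\ell$ outputs. Any $n$ fixed pairs with distinct indices are all correct with probability $2^{-\beta n}$. A union bound over the lists and the choices of $n$ pairs gives $\Pr[X\ge n]\le2^M\ell^n2^{-\beta n}\le2^{M-\beta n/2}$. Therefore
\[
\ell\pi/2\le\mathbb EX\le\sum_{n\ge1}\min\{1,2^{M-\beta n/2}\}\le2M/\beta+2 .\qedhere
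\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In each part, we fix the algorithm's random bits so that it succeeds with probability at least $2/3$ over the random instance.

(a) Suppose that at most $\sigma$ points are kept. The points of batch $u$ that are kept when this batch ends are determined by $J_1,\dots,J_u$. Given these indices, each such point is lucky with probability at most $h/N=1/(T^2K)$. Summing over the batches, the answer contains a lucky point with probability at most $\sigma/(TK)$. The points kept after batch $T$ are independent of the target, so the answer contains a targeted point with probability at most $\sigma/(TK)$. Lemma~\ref{lm:answer} gives $2/3\le2\sigma/(TK)$, that is, $\sigma\ge TK/3$.

(b) Multiply the instance by $2^{2w/3}$ and round its coordinates to integers. For each batch point, fill the $d-d_0$ unused coordinates with independent uniform $\lfloor w/3\rfloor$-bit nonnegative integers. These form its tag, which has $\beta=(d-d_0)\lfloor w/3\rfloor\ge dw/12$ bits.

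The original coordinates have absolute value at most $2\Lambda\le d$, and $2^{w/3}\ge d^2$. So the new coordinates fit in $w$ bits. In the original units, each coordinate has changed by at most $2^{-w/3}\le d^{-2}$, and each point by at most $d^{-3/2}\le\eps$. Thus Lemma~\ref{lm:answer} applies. Moreover, the $d_0$ named coordinates of a batch point still identify $(u,i,\mathbf j)$. They also distinguish it from $x$ and $z$, whose $f_{t,k}$-coordinates are negative.

Suppose that the algorithm uses $M$ bits, and put $\sigma=4(M/\beta+1)$. We apply Lemma~\ref{lm:tags} in two ways, both with $\ell\le N\le d\le2^{\beta/2}$.

First fix $u$, and condition on $J_1,\dots,J_u$ and the tags of earlier batches. Let $Z$ be the tags of batch $u$, and let $W$ be the memory after that batch. Let $\omega$ consist of the remaining $J_s$, the later tags and the target. Let $A(\omega)$ index the lucky points of batch $u$, so that we may take $\ell=T^2K$. From $(W,\omega)$ we can finish the run. We then find the first point of the answer whose named coordinates are those of a lucky point of batch $u$, and output its index and tag. A correct answer consists of input points, so in a correct answer this tag is the true one. Hence the probability that the answer is correct and contains a lucky point of batch $u$ is at most $\sigma/(T^2K)$.

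Next condition on all $J_s$. Let $Z$ be all the tags, let $W$ be the memory after batch $T$, and let $\omega=(t,k)$. Let $A(\omega)$ index the targeted points, so that $\ell=TK$. In the same way, the probability that the answer is correct and contains a targeted point is at most $\sigma/(TK)$.

As in~(a), it follows that $\sigma\ge TK/3$. Hence $M\ge\beta(TK/12-1)=\Omega(dw\cdot TK)$.
\end{proof}

For Farthest Pair, the proof needs only dimension $\cO(\eps^{-5/2})$ and a stream of $\cO(\eps^{-7/2})$ points. For the other two problems the stream has length $\eps^{-\cO(1/\eps)}$. We have not tried to minimize the dimension or the length.

\begin{thebibliography}{99}

\bibitem{AS}
P.~K. Agarwal and R.~Sharathkumar.
Streaming algorithms for extent problems in high dimensions.
\emph{Algorithmica}, 72(1):83--98, 2015. Preliminary version in SODA 2010.

\bibitem{BC}
M.~B\u{a}doiu and K.~L. Clarkson.
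Optimal core-sets for balls.
\emph{Computational Geometry}, 40(1):14--22, 2008.

\bibitem{BHI}
M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk.
Approximate clustering via core-sets.
In \emph{STOC}, 2002.

\bibitem{CP}
T.~M. Chan and V.~Pathak.
Streaming and dynamic algorithms for minimum enclosing balls in high dimensions.
\emph{Computational Geometry}, 47(2):240--247, 2014.

\bibitem{Cla}
K.~L. Clarkson.
Coresets, sparse greedy approximation, and the Frank--Wolfe algorithm.
\emph{ACM Transactions on Algorithms}, 6(4), 2010.

\bibitem{GHM}
J.~Giliberti, M.~Hajiaghayi, and M.~Monemizadeh.
Minimum enclosing balls in high dimensions: Optimal approximation across models.
arXiv:2612.12054, 2026.

\bibitem{GIV}
A.~Goel, P.~Indyk, and K.~R. Varadarajan.
Reductions among high dimensional proximity problems.
In \emph{SODA}, 2001.

\bibitem{HMV}
M.~M. Halld\'orsson, N.~Matsakis, and P.~Vesel\'y.
Streaming diameter of high-dimensional points.
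In \emph{ESA}, LIPIcs 351, pages 58:1--58:10, 2025. arXiv:2505.16720.

\bibitem{MK}
R.~M. McCutchen and S.~Khuller.
Streaming algorithms for $k$-center clustering with outliers and with anonymity.
In \emph{APPROX}, 2008.

\bibitem{PSW}
A.~Padaki, K.~Singal, and E.~Waingarten.
A near-optimal space lower bound for Euclidean diameter estimation in dynamic streams.
arXiv:2609.19089, 2026.

\bibitem{ZC}
H.~Zarrabi-Zadeh and T.~M. Chan.
A simple streaming algorithm for minimum enclosing balls.
In \emph{CCCG}, 2006.

\end{thebibliography}

\end{document}
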